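\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal R}

\begin{document}

\title[A short proof of the estimates in a thin junction]
{A short proof of the asymptotic estimates for a semi-linear parabolic problem in a thin star-shaped junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a semi-linear heat equation with nonlinear Robin conditions in three tubes of thickness $O(\eps)$ that meet at a node of diameter $O(\eps)$. Klevtsovskiy and Mel'nyk approximated its solution by matched expansions and estimated the error in the energy norm.

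We give a direct proof of their estimate. The solution is compared with the solution of the limit problem on the graph, made constant on the node. After one integration by parts, the residual reduces to the Kirchhoff condition. The correctors are then shown to be no larger than the asserted error. The argument improves the term $\eps^{1+a/2}$, $a<1$, in the estimate to $\eps^{3/2}$. It also covers strong absorption at the node, where the limit problem has a Dirichlet condition at the vertex.
\end{abstract}

\keywords{Thin junction, semi-linear parabolic problem, nonlinear Robin condition, Kirchhoff condition, asymptotic estimate}
\subjclass[2020]{35K58, 35B25, 35B40, 35R02}

\maketitle
\tableofcontents

\section{Introduction}

Heat and mass transfer in a network of narrow channels is usually modelled on the graph to which the network shrinks. One then needs to know which coupling conditions hold at a vertex and how large an error the model makes.

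For linear problems with Neumann conditions this is well understood. Freidlin and Wentzell \cite{FW} obtained the Kirchhoff conditions by probabilistic means. Kuchment and Zeng \cite{KZ}, Rubinstein and Schatzman \cite{RS}, and Exner and Post \cite{EP05} proved convergence of spectra by transplanting functions between the graph and the thin domain. That technique also gives resolvent estimates, including estimates for a $\delta$-coupling at the vertex \cite{EP09,Post}. Sharper estimates for large nodes are in \cite{CEK}. Semi-linear elliptic equations on thin networks were studied by Kosugi \cite{Kos}.

A second approach is to match asymptotic expansions. Klevtsovskiy and Mel'nyk \cite{KM} applied it to a semi-linear parabolic equation in tubes of variable radius, with nonlinear Robin conditions whose intensities are powers of $\eps$. This line of work continues in \cite{KM19,MR}. The main result of \cite{KM}, Theorem 5.1, bounds the error of a two-term approximation $U^{(1)}_\eps$ by $C\eps^{1+a/2}$ plus terms that depend on the intensities. Here $a\in(\frac23,1)$, and $\eps^a$ is the length of the matching zone. The proof uses two families of Neumann problems on the cross-sections, the exponential stabilization of solutions in an unbounded junction, and a splitting of the residual into twelve parts.

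\subsection{Novelty and method}
The quantity $\eps^{1+a/2}$ is, up to a constant, the square root of the volume of the matching zone. A bounded function with bounded gradient that is supported there is therefore within the permitted error. So the theorem can be proved for the leading term alone, and the correctors can be added at the end by the triangle inequality.

We compare the solution with a function $W$ that equals the graph solution in the tubes and is constant on the node. In the residual of $W$ we replace the test function by its means over the cross-sections and over the boundary of the node. The equations on the edges turn the result into the integral of an exact derivative, and the boundary terms cancel by the Kirchhoff condition. No cross-section problems, matching or decay at infinity are needed, and the equation for the second term of the expansion is never used.

The averaging of test functions and the inequalities behind it come from the linear theory \cite{KZ,RS,EP05}. The closest precedent is \cite{EP09}, where they are used for the $\delta$-coupling. The limit problems, the cut-off functions and the concluding use of monotonicity are from \cite{KM}. What is new here is the observation that these tools suffice for the estimates of \cite{KM}. No result of that paper is used in the proofs.

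Section \ref{s2} states the problem and Section \ref{s3} collects the inequalities for the means. Section \ref{s4} describes the approximation and bounds its terms. The main theorem is proved in Section \ref{s5}. Section \ref{s6} derives the other two theorems of \cite{KM} from the same computation, and Section \ref{s7} discusses the scope of the method.

\section{Statement of the problem}\label{s2}

Unless stated otherwise, $i\in\{1,2,3\}$. Let $\ell_0\in(0,\frac13)$ and $\ell_i\ge1$. Let $h_i\in C^1[0,\ell_i]$ be positive and constant near the endpoints, and put $A_i=\pi h_i^2$. Write $\bar x_i$ for the two coordinates of $x\in\mathbb R^3$ other than $x_i$. The thin cylinders are
\[
\Omega^{(i)}_\eps=\{x:\ \eps\ell_0<x_i<\ell_i,\ |\bar x_i|<\eps h_i(x_i)\},
\]
with lateral surfaces $\Gamma^{(i)}_\eps$. They are attached along their bases $x_i=\eps\ell_0$ to the node $\Omega^{(0)}_\eps=\eps\,\Xi^{(0)}$, where $\Xi^{(0)}$ is a fixed bounded domain. The rest of the boundary of the node is $\Gamma^{(0)}_\eps=\eps\Gamma_0$. Together the four pieces form a Lipschitz domain $\Omega_\eps$.

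The problem is
\begin{equation}\label{P}
\left\{\begin{aligned}
\partial_tu_\eps-\Delta u_\eps+k(u_\eps)&=f &&\text{in }\Omega_\eps\times(0,T),\\
\partial_nu_\eps+\eps^{\alpha_j}\kappa_j(u_\eps)&=\eps^{\beta_j}\varphi^{(j)}_\eps &&\text{on }\Gamma^{(j)}_\eps\times(0,T),\quad j=0,\dots,3,\\
u_\eps&=0&&\text{on the ends }x_i=\ell_i\text{ and at }t=0.
\end{aligned}\right.
\end{equation}
Here $\alpha_0\in\mathbb R$, $\beta_0\ge0$ and $\alpha_i,\beta_i\ge1$. The functions $\kappa_1,\kappa_2,\kappa_3$ may also depend on $(x_i,t)$, which we suppress in the notation. As in \cite{KM}, we assume the following throughout.
\begin{enumerate}
\item[\bf C1.] The function $f$ is continuous and bounded on a fixed domain containing all $\Omega_\eps\times(0,T)$, and its derivatives in $\bar x_i$ are bounded along the $i$th cylinder. Thus $|f-f_i|\le C\eps$ in $\Omega^{(i)}_\eps$, where $f_i(x_i,t)=f|_{\bar x_i=0}$.
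\item[\bf C2.] We have $\varphi^{(0)}_\eps=\varphi^{(0)}(x/\eps,t)$ and $\varphi^{(i)}_\eps=\varphi^{(i)}(\bar x_i/\eps,x_i,t)$, where the $\varphi^{(j)}$ are continuous and bounded.
\item[\bf C3.] The functions $k,\kappa_0,\dots,\kappa_3$ are continuous, and their derivatives with respect to $u$ exist and lie in $[0,k_+]$. If $\alpha_0<0$, then also $\kappa_0(0)=0$ and $\kappa_0'\ge k_->0$.
\end{enumerate}

We take $\eps$ small, and constants $C$ do not depend on $\eps$ or $t$. We write $|Q|$ for the volume or area of $Q$, $\|\cdot\|_Q$ for the norm of $L^2(Q)$, and $\|\cdot\|=\|\cdot\|_{\Omega_\eps}$. Errors are measured in the norm
\[
\|v\|_*=\operatorname*{ess\,sup}_{0<t<T}\|v(\cdot,t)\|+\|v\|_{L^2(0,T;H^1(\Omega_\eps))}.
\]

Let $\mathcal H_\eps$ consist of the functions in $H^1(\Omega_\eps)$ that vanish on the three ends. For $v\in\mathcal H_\eps$, the residual of a function $w$ at time $t$ is
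\begin{multline*}
\R(w;v)=\langle\partial_tw,v\rangle+\int_{\Omega_\eps}\big(\nabla w\cdot\nabla v+(k(w)-f)v\big)\,dx\\
+\sum_{j=0}^3\int_{\Gamma^{(j)}_\eps}\big(\eps^{\alpha_j}\kappa_j(w)-\eps^{\beta_j}\varphi^{(j)}_\eps\big)v\,d\sigma .
\end{multline*}
A weak solution of \eqref{P} is a function $u_\eps\in L^2(0,T;\mathcal H_\eps)$ with $\partial_tu_\eps\in L^2(0,T;\mathcal H_\eps^*)$ and $u_\eps|_{t=0}=0$, such that $\R(u_\eps;\cdot)=0$ for a.e.\ $t$.

We recall a classical theorem \cite[Ch.~III, \S4]{Sh}. Let $V\subset H\subset V^*$ be a separable Hilbert triple. Let $\mathcal A(t):V\to V^*$ be measurable in $t$, monotone and continuous, with $\|\mathcal A(t)v\|_{V^*}\le C(1+\|v\|_V)$ and $\langle\mathcal A(t)v,v\rangle\ge c\|v\|_V^2-C$ for some $c>0$. Then $\partial_tu+\mathcal A(t)u=y\in L^2(0,T;V^*)$, $u(0)\in H$ given, has exactly one solution in $L^2(0,T;V)\cap C([0,T];H)$. By C3 this applies to \eqref{P} and to the graph problems below.

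Let $w$ have the regularity of a weak solution and put $e=w-u_\eps$. Subtracting $\R(u_\eps;e)=0$ from $\R(w;e)$ and using C3, we get
\begin{equation}\label{energy}
\frac12\frac d{dt}\|e\|^2+\|\nabla e\|^2+\eps^{\alpha_0}\int_{\Gamma^{(0)}_\eps}\big(\kappa_0(w)-\kappa_0(u_\eps)\big)e\,d\sigma\le\R(w;e).
\end{equation}
The integral on the left is nonnegative.

The estimates will involve the quantities
\begin{gather*}
\tau=\sum_{i=1}^3\big([\alpha_i>1]\,\eps^{\alpha_i}+[\beta_i>1]\,\eps^{\beta_i}\big)+[\alpha_0>0]\,\eps^{1+\alpha_0}+[\beta_0>0]\,\eps^{1+\beta_0},\\
\rho=\eps^{3/2}+\tau,\qquad \mu=\eps^{1+a/2}+\tau\quad(0<a\le1),
\end{gather*}
where a bracket equals $1$ if its condition holds and $0$ otherwise. Clearly $\rho\le\mu=o(\eps)$. For $\alpha_0\ge0$, $\mu$ is the bound in \cite[Theorem 5.1]{KM}.

\section{Auxiliary inequalities}\label{s3}

Put $r=3\ell_0\eps$. Let $P_i$ be the part of $\Omega^{(i)}_\eps$ where $x_i>r$, and let $S_i$ be its lateral surface. Removing the three tubes $\overline{P_i}$ from $\Omega_\eps$ leaves $G_\eps=\eps G$, where $G$ is a fixed Lipschitz domain. We have
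\begin{equation}\label{sizes}
|P_i|\le C\eps^2,\qquad |S_i|\le C\eps,\qquad |G_\eps|\le C\eps^3,\qquad|\partial G_\eps|\le C\eps^2 .
\end{equation}
For a function $v$, let $v_i(s)$ be its mean over the cross-section $x_i=s$ of $P_i$, and let $m=m(v)$ be its mean over $\Gamma^{(0)}_\eps$.

Let $Q$ be a bounded Lipschitz domain, $\delta>0$ and $v\in H^1(\delta Q)$. Let $c$ be the mean of $v$ over $\delta Q$, or over $\delta\Sigma$ for a fixed set $\Sigma\subset\partial Q$ of positive area. The Poincar\'e and trace inequalities in $Q$ give, after scaling,
\begin{equation}\label{PT}
\|v-c\|_{\delta Q}+\delta^{1/2}\|v-c\|_{\partial(\delta Q)}\le C\delta\,\|\nabla v\|_{\delta Q}.
\end{equation}

\begin{proposition}\label{p3}
Let $v\in\mathcal H_\eps$ and $\|\nabla v\|=1$. Then
\begin{gather}
\|v-v_i\|_{P_i}+\eps^{1/2}\|v-v_i\|_{S_i}+\|v-m\|_{G_\eps}+\eps^{1/2}\|v-m\|_{\partial G_\eps}\le C\eps,\label{a1}\\
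\|v_i'-(\partial_{x_i}v)_i\|_{(r,\ell_i)}+\eps^{1/2}|v_i(r)-m|+\eps\max|v_i|+\eps|m|\le C,\label{a2}\\
\|v\|+\eps^{1/2}\|v\|_{S_i}+\eps^{-1/2}\|v\|_{G_\eps}+\|v\|_{\partial G_\eps}\le C.\label{a3}
\end{gather}
\end{proposition}

\begin{proof}
Inequality \eqref{a1} is \eqref{PT} applied to $G_\eps$, and applied to each cross-section with its square integrated in $x_i$.

Differentiating $v_i(s)=\frac1\pi\int_{|z|<1}v(s,\eps h_i(s)z)\,dz$ gives $|v_i'-(\partial_{x_i}v)_i|\le C\eps\,(|\nabla v|)_i$. By the Cauchy--Schwarz inequality, $\|(|\nabla v|)_i\|_{(r,\ell_i)}\le C/\eps$. This bounds the first term of \eqref{a2} and shows that $\|v_i'\|_{(r,\ell_i)}\le C/\eps$. Since $v_i(\ell_i)=0$, we get $\max|v_i|\le C/\eps$. The disk $x_i=r$ lies in $\partial G_\eps$ and has area $\eps^2A_i(0)$, so $|v_i(r)-m|\le C\eps^{-1}\|v-m\|_{\partial G_\eps}\le C\eps^{-1/2}$. Hence $|m|\le C/\eps$, and \eqref{a2} is proved.

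For \eqref{a3}, write $v=(v-v_i)+v_i$ in $P_i$ and $v=(v-m)+m$ in $G_\eps$, and use \eqref{sizes}, \eqref{a1} and \eqref{a2}.
\end{proof}

\section{The terms of the approximation}\label{s4}

\subsection{Limit problem}
The graph consists of three edges $I_i=(0,\ell_i)$ with common vertex $s=0$. A prime on a function on the graph denotes $\partial_s$. The leading term $\omega=(\omega^{(i)})$, called $\omega_0$ in \cite{KM}, is continuous at the vertex and vanishes at $s=\ell_i$ and at $t=0$. Put
\begin{align*}
g_0(\xi,t)&=[\alpha_0=0]\,\kappa_0(\omega(0,t))-[\beta_0=0]\,\varphi^{(0)}(\xi,t),\\
g_i(\bar\xi,s,t)&=[\alpha_i=1]\,\kappa_i(\omega^{(i)}(s,t))-[\beta_i=1]\,\varphi^{(i)}(\bar\xi,s,t),\\
F_i(s,t)&=A_i\big(k(\omega^{(i)})-f_i\big)+\int_{|\bar\xi|=h_i(s)}g_i\,dl .
\end{align*}
The equations on the edges are
\begin{equation}\label{edge}
A_i\,\partial_t\omega^{(i)}+F_i=\big(A_i\,\omega^{(i)\prime}\big)'\quad\text{in }I_i\times(0,T).
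\end{equation}
The vertex condition is expressed through
\[
q(t)=\sum_{i=1}^3A_i(0)\,\omega^{(i)\prime}(0,t)-\int_{\Gamma_0}g_0\,d\sigma .
\]
It reads
\begin{equation}\label{vertex}
q(t)=0\quad\text{if }\alpha_0\ge0,\qquad\qquad\omega(0,t)=0\quad\text{if }\alpha_0<0 .
\end{equation}
Let $\mathcal H_0$ be the space of continuous, edgewise $H^1$ functions on the graph that vanish at the ends $s=\ell_i$. The problem \eqref{edge}, \eqref{vertex} has a unique weak solution $\omega\in L^2(0,T;\mathcal H_0)\cap C([0,T];L^2)$.

The construction in \cite[Section 4]{KM} is carried out for sufficiently smooth data. In place of that assumption we need only the following condition.
\begin{enumerate}
\item[\bf S.] Either $d(t):=[\beta_0=0]\int_{\Gamma_0}\varphi^{(0)}(\xi,t)\,d\sigma$ belongs to $H^1(0,T)$, or $\omega(0,\cdot)$ belongs to $H^1(0,T)$ and vanishes at $t=0$.
\end{enumerate}
It holds automatically if $\beta_0>0$ or $\alpha_0<0$, and it holds whenever $\varphi^{(0)}$ is $C^1$ in $t$. Its second alternative is already presupposed in the definition of $U^{(1)}_\eps$, because the data of the problem for the second term contain $\partial_t\omega(0,t)$ (see \cite[Section 4.2.2]{KM}).

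\begin{proposition}\label{reg}
Under condition {\rm S}, $\omega\in L^\infty(0,T;\mathcal H_0)$, and the function
\[
\Lambda(t)=1+\sum_{i=1}^3\big(\|\partial_t\omega^{(i)}(\cdot,t)\|_{I_i}+\|\omega^{(i)}(\cdot,t)\|_{H^2(I_i)}\big)
\]
belongs to $L^2(0,T)$. In particular, $|\omega|\le C$ and $|\omega'|+|q|\le C\Lambda$.
\end{proposition}

\begin{proof}
We use the following theorem of Brezis \cite[Th\'eor\`eme 3.6]{Br}. Let $\Phi:H\to(-\infty,+\infty]$ be convex and lower semicontinuous on a Hilbert space $H$, let $\Phi(w_0)<\infty$, and let $y\in L^2(0,T;H)$. Then the problem $\partial_tw+\partial\Phi(w)\ni y$, $w(0)=w_0$, has a solution in $H^1(0,T;H)$, and $\Phi(w(t))$ is bounded.

Take $H=\bigoplus_iL^2(I_i;A_i\,ds)$, and regard $F=(F_i)\in L^2(0,T;H)$ as given.

Suppose that $\alpha_0\ge0$ and $d\in H^1(0,T)$. Choose a function $\zeta$, smooth on each edge and zero at both its ends, with $\sum_i A_i(0)\zeta^{(i)\prime}(0)=-1$. Then $w=\omega-d\zeta$ is a weak solution of the above problem with
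\[
\Phi(w)=\frac12\sum_{i=1}^3\int_{I_i}A_i|w'|^2ds+[\alpha_0=0]\,|\Gamma_0|\int_0^{w(0)}\kappa_0(z)\,dz\quad\text{on }\mathcal H_0,
\]
$\Phi=+\infty$ elsewhere, $w_0=-d(0)\zeta$ and $y=A^{-1}\big(d\,(A\zeta')'-F\big)-\zeta\,\partial_td$.

In the remaining cases the second alternative of S holds. Then take $w=\omega-\omega(0,t)(1-s/\ell_i)$ and $w_0=0$, and let $\Phi$ be the first term above, with domain $\bigoplus_iH^1_0(I_i)$. Again $y\in L^2(0,T;H)$.

Weak solutions are unique by monotonicity, so in both cases $w$ is the solution given by the theorem. Since $\Phi$ is coercive in $H^1$, we get $\omega\in H^1(0,T;H)\cap L^\infty(0,T;\mathcal H_0)$. The $H^2$ bound now follows from \eqref{edge}.
\end{proof}

\subsection{Inner part and correctors}
Fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=0$ on $(-\infty,2\ell_0]$ and $\chi=1$ on $[3\ell_0,\infty)$. For small $\lambda\ge\eps$, let $\chi_i^\lambda=\chi(x_i/\lambda)$ in $\Omega^{(i)}_\eps$ and $\chi_i^\lambda=0$ elsewhere. Put $\chi_0^\lambda=1-\sum_i\chi_i^\lambda$. A function $w$ on the graph and a function $z$ near the node are glued by the formula
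\[
J_\lambda(w,z)=\sum_{i=1}^3\chi_i^\lambda\,w^{(i)}(x_i,t)+\chi_0^\lambda\,z .
\]
Let $D_\lambda$ be the node together with the parts $x_i\le3\ell_0\lambda$ of the cylinders. It supports $\chi_0^\lambda$ and the gradients of all four cut-off functions, and
\begin{equation}\label{D}
|D_\lambda|^{1/2}\le C\eps\lambda^{1/2},\qquad|\nabla\chi_j^\lambda|\le C/\lambda .
\end{equation}

The approximation of \cite{KM} is
\begin{equation}\label{U}
U^{(1)}_\eps=J_\lambda\big(\omega,\omega(0,t)\big)+\eps J_\lambda\big(\omega_1,N_1(x/\eps,t)\big),\qquad\lambda=\eps^a .
\end{equation}
Here $\omega_1$ is the weak solution of a linear parabolic problem on the graph, whose form will not matter. The function $N_1$ is defined on the domain $\Xi$ obtained by attaching the outlets $\{\xi_i>\ell_0,\ |\bar\xi_i|<h_i(0)\}$ to $\Xi^{(0)}$. For each $t$ it is a weak solution of a problem of the form
\begin{equation}\label{N}
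\begin{gathered}
\Delta N=0\ \text{ in }\Xi,\qquad\partial_nN+\gamma N=B\ \text{ on }\Gamma_0,\qquad\partial_nN=0\ \text{ on }\partial\Xi\setminus\Gamma_0,\\
N\sim c_i+\theta_i\xi_i\quad\text{as }\xi_i\to+\infty .
\end{gathered}
\end{equation}
The last condition means that $N-c_i-\theta_i\xi_i$ tends to zero in the $i$th outlet and has a finite Dirichlet integral there. For $\alpha_0\ge0$ the data of $N_1$ are $\gamma=0$, $B=-g_0$, $c_i=\omega_1^{(i)}(0,t)$ and $\theta_i=\omega^{(i)\prime}(0,t)$.

Testing \eqref{N} with functions of $\xi_i$ alone shows that the mean of $N$ over a cross-section of the $i$th outlet is affine in $\xi_i$. This mean therefore equals $c_i+\theta_i\xi_i$ for all $\xi_i>\ell_0$.

\begin{definition}
A function $w$ on the graph has \emph{finite energy} if $w^{(i)}\in L^\infty(0,T;L^2(I_i))\cap L^2(0,T;H^1(I_i))$ for each $i$. A pair $(w,N)$ is \emph{admissible} if $w$ has finite energy and $N$ solves \eqref{N} with $\gamma\ge0$ and with $c_i$, $\theta_i$, $\|B\|_{\Gamma_0}$ in $L^\infty(0,T)$.
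\end{definition}

\begin{remark}\label{adm}
For $\alpha_0\ge0$, the pair $(\omega_1,N_1)$ of \cite{KM} is admissible whenever \eqref{U} is defined and has a finite norm $\|\cdot\|_*$ for one small $\eps$. Indeed, a weak solution $\omega_1$ has finite energy, and $g_0$ is bounded. For $\ell_0<\xi_i<2\ell_0$ the cross-sectional mean of $U^{(1)}_\eps$ is $\omega(0,t)+\eps(c_i+\theta_i\xi_i)$. So a finite norm forces $c_i$ and $\theta_i$ to be bounded.
\end{remark}

\begin{proposition}\label{corr}
If $(w,N)$ is admissible, then $\|\eps J_\lambda(w,N(x/\eps,t))\|_*\le C\eps\lambda^{1/2}$.
\end{proposition}

\begin{proof}
Fix $t$. Let $L=\chi(\xi_i)(c_i+\theta_i\xi_i)$ in the $i$th outlet and $L=0$ in $\Xi^{(0)}$. Then $\widetilde N=N-L$ has zero cross-sectional means for $\xi_i\ge3\ell_0$. Applying \eqref{PT} to these cross-sections and to $G$ gives
\[
\|\widetilde N\|_\Xi+\|\widetilde N\|_{\Gamma_0}\le C\|\nabla\widetilde N\|_\Xi<\infty .
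\]
Hence $\widetilde N\in H^1(\Xi)$, and by density it can be used as a test function in its own problem. Since $\Delta L$ is bounded and vanishes outside $G$,
\[
\|\nabla\widetilde N\|_\Xi^2+\gamma\|\widetilde N\|^2_{\Gamma_0}=\int_G\widetilde N\,\Delta L\,d\xi+\int_{\Gamma_0}B\widetilde N\,d\sigma\le C\|\nabla\widetilde N\|_\Xi .
\]
Thus $\|\widetilde N\|_{H^1(\Xi)}\le C$.

In $D_\lambda$ the function $\eps L(x/\eps)$ is $O(\lambda)$ and has a bounded gradient. So $Z=\eps N(x/\eps,t)$ satisfies
\[
\lambda^{-1}\|Z\|_{D_\lambda}+\|\nabla Z\|_{D_\lambda}\le C\big(|D_\lambda|^{1/2}+\eps^{3/2}\big)\le C\eps\lambda^{1/2},
\]
and \eqref{D} gives $\|\chi^\lambda_0Z\|_{H^1(\Omega_\eps)}\le C\eps\lambda^{1/2}$. Finally, by \eqref{D} and the embedding $H^1(I_i)\subset L^\infty(I_i)$,
\[
\|\eps\chi_i^\lambda w^{(i)}\|\le C\eps^2\|w^{(i)}\|_{I_i},\qquad
\|\nabla(\eps\chi_i^\lambda w^{(i)})\|\le C\eps^2\lambda^{-1/2}\|w^{(i)}\|_{H^1(I_i)} .
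\]
Since $\eps\le\lambda$, the claim follows.
\end{proof}

\section{Justification}\label{s5}

Our comparison function is
\[
W=J_\eps(\omega,b),\qquad
b(t)=\frac1\eps\int_0^\eps\omega^{(1)}(s,t)\,ds\ \text{ if }\alpha_0\ge0,\qquad b=0\ \text{ if }\alpha_0<0 .
\]
It equals $\omega^{(i)}$ in $P_i$ and $b$ on the node, and it vanishes at $t=0$. Proposition \ref{reg} gives $|b-\omega(0,t)|\le C\eps\Lambda$ and $|\partial_tb|\le\eps^{-1/2}\Lambda$. Therefore, in $G_\eps$,
\begin{equation}\label{W}
|W|\le C,\quad|W-\omega(0,t)|\le C\eps\Lambda,\quad|\nabla W|\le C\Lambda,\quad\|\partial_tW\|_{G_\eps}\le C\eps\Lambda .
\end{equation}

\begin{theorem}\label{main}
Let $\alpha_0\ge0$ and let {\rm C1--C3} and {\rm S} hold. Then, for all small $\eps$,
\begin{equation}\label{est0}
\|u_\eps-W\|_*\le C\rho .
\end{equation}
Moreover, for every $a\in(0,1]$ and every admissible pair $(\omega_1,N_1)$, the sum \eqref{U} satisfies
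\begin{equation}\label{est1}
\|u_\eps-U^{(1)}_\eps\|_*\le C\mu .
\end{equation}
\end{theorem}

By Remark \ref{adm}, estimate \eqref{est1} with $a\in(\frac23,1)$ contains Theorem 5.1 of \cite{KM}. The proof rests on one computation, which is valid for every $\alpha_0\in\mathbb R$.

\begin{proposition}\label{res}
Under condition {\rm S}, for a.e.\ $t$ and all $v\in\mathcal H_\eps$,
\[
\big|\R(W;v)+\eps^2q(t)\,m(v)\big|\le C\rho\,\Lambda(t)\,\|\nabla v\| .
\]
\end{proposition}

\begin{proof}
Let $\|\nabla v\|=1$, and write $X\approx Y$ if $|X-Y|\le C\rho\Lambda$. By \eqref{sizes}, \eqref{a1} and \eqref{a3},
\begin{equation}\label{L1}
\begin{gathered}
\int_{\partial G_\eps}|v|\le C\eps,\qquad\int_{\partial G_\eps}|v-m|\le C\eps^{3/2},\\
\int_{P_i}|v|\le C\eps,\qquad\int_{S_i}|v|\le C,\qquad\int_{S_i}|v-v_i|\le C\eps .
\end{gathered}
\end{equation}
We split $\R(W;v)$ into the contributions of $G_\eps$ and of the three tubes.

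\emph{1. The contribution of $G_\eps$.} By \eqref{W} and \eqref{a3},
\[
\Big|\int_{G_\eps}\big(v\,\partial_tW+\nabla W\cdot\nabla v+(k(W)-f)v\big)dx\Big|\le C\Lambda\big(\eps\cdot\eps^{1/2}+\eps^{3/2}+\eps^{3/2}\eps^{1/2}\big).
\]
On $\Gamma^{(i)}_\eps\cap\partial G_\eps$ the factor multiplying $v$ is $O(\eps)$, so these surfaces contribute $O(\eps^2)$. On $\Gamma^{(0)}_\eps$ we have
\[
\eps^{\alpha_0}\kappa_0(W)-\eps^{\beta_0}\varphi^{(0)}_\eps=g_0(x/\eps,t)+O(\rho\Lambda/\eps).
\]
For $\alpha_0\ge0$ this follows from \eqref{W}, and for $\alpha_0<0$ from $\kappa_0(W)=\kappa_0(0)=0$. As $g_0$ is bounded, \eqref{L1} shows that the whole contribution of $G_\eps$ is
\begin{equation}\label{node}
\approx\int_{\Gamma^{(0)}_\eps}g_0\,v\,d\sigma\approx\eps^2m\int_{\Gamma_0}g_0\,d\sigma .
\end{equation}

\emph{2. The contribution of $P_i$.} Here $W=\omega^{(i)}(x_i,t)$, and we drop the superscript. By C1, \eqref{L1} and \eqref{a2},
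\begin{gather*}
\int_{P_i}\big(\partial_tW+k(W)-f\big)v\,dx\approx\eps^2\int_r^{\ell_i}A_i\big(\partial_t\omega+k(\omega)-f_i\big)v_i\,ds,\\
\int_{P_i}\nabla W\cdot\nabla v\,dx=\eps^2\int_r^{\ell_i}A_i\,\omega'\,(\partial_{x_i}v)_i\,ds\approx\eps^2\int_r^{\ell_i}A_i\,\omega'v_i'\,ds .
\end{gather*}
On $S_i$ the factor multiplying $v$ is $\eps g_i+O(\rho)$, with $g_i$ bounded. In the variables $\bar\xi=\bar x_i/\eps$ and $s=x_i$, the area element is $\eps(1+O(\eps^2))\,dl\,ds$. By \eqref{L1} and \eqref{a2}, the surface term is therefore
\[
\approx\eps\int_{S_i}g_i\,v_i\,d\sigma\approx\eps^2\int_r^{\ell_i}v_i\int_{|\bar\xi|=h_i(s)}g_i\,dl\,ds .
\]
Add the three terms and use \eqref{edge} and $v_i(\ell_i)=0$. The contribution of the tube is
\[
\approx\eps^2\int_r^{\ell_i}\big((A_i\omega')'v_i+A_i\omega'v_i'\big)\,ds=-\eps^2A_i(0)\,\omega'(r,t)\,v_i(r).
\]

\emph{3. Passing to the vertex.} We have $|\omega'(r,t)-\omega'(0,t)|\le r^{1/2}\Lambda$. Together with \eqref{a2}, this gives
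\[
\eps^2\big|\omega'(r,t)v_i(r)-\omega'(0,t)m\big|\le C\eps^2\Lambda\big(\eps^{1/2}\eps^{-1}+\eps^{-1/2}\big)\le C\eps^{3/2}\Lambda .
\]
So the $i$th tube contributes $\approx-\eps^2mA_i(0)\,\omega^{(i)\prime}(0,t)$. Summing over $i$ and adding \eqref{node}, we obtain $\R(W;v)\approx-\eps^2qm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{vertex}, $q=0$. For $e=W-u_\eps$, inequality \eqref{energy}, Proposition \ref{res} and Young's inequality give
\begin{equation}\label{gron}
\frac d{dt}\|e\|^2+\|\nabla e\|^2\le C\rho^2\Lambda^2 .
\end{equation}
We have $e|_{t=0}=0$, $\Lambda\in L^2(0,T)$, and $\|e\|\le C\|\nabla e\|$ by \eqref{a3}. Integration in $t$ yields \eqref{est0}.

The functions $W$ and $J_\lambda(\omega,\omega(0,t))$ coincide outside $D_\lambda$. In $D_\lambda$ both are bounded, and both gradients are $O(\Lambda)$ because $|\omega^{(i)}(s,t)-\omega(0,t)|\le Cs\Lambda$. Hence
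\begin{equation}\label{lead}
\|J_\lambda(\omega,\omega(0,t))-W\|_*\le C|D_\lambda|^{1/2}\le C\eps^{1+a/2}.
\end{equation}
Now \eqref{est1} follows from \eqref{est0}, \eqref{lead} and Proposition \ref{corr}.
\end{proof}

Restricting \eqref{est0} to $P_i$ and to $G_\eps$, and using \eqref{W}, we get local estimates.

\begin{corollary}
Under the assumptions of Theorem \ref{main},
\[
\max_{t}\|u_\eps-\omega^{(i)}\|_{P_i}+\|u_\eps-\omega^{(i)}\|_{L^2(0,T;H^1(P_i))}+\|\nabla u_\eps\|_{G_\eps\times(0,T)}\le C\rho .
\]
\end{corollary}

\section{The case $\alpha_0<0$}\label{s6}

Now $q$ need not vanish, and the term $\eps^2qm$ must be balanced by the absorption on the node. Condition S holds automatically, and \eqref{lead} remains valid.

\begin{theorem}\label{neg}
Let {\rm C1--C3} hold.
\begin{enumerate}
\item[(i)] If $\alpha_0\le-1$, then $\|u_\eps-W\|_*\le C\rho$.
\item[(ii)] If $-1<\alpha_0<0$ and $q\in H^1(0,T)$, then $\|u_\eps-W\|_*\le C(\rho+\eps^{1-\alpha_0})$.
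\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $e=W-u_\eps$ and $m=m(e)$. The boundary term in \eqref{energy} is at least $k_-|\Gamma_0|\eps^{2+\alpha_0}m^2$. On the other hand,
\[
\eps^2|qm|\le k_-|\Gamma_0|\eps^{2+\alpha_0}m^2+C\eps^{2-\alpha_0}\Lambda^2,
\]
and $\eps^{2-\alpha_0}\le\eps^3\le\rho^2$. So \eqref{gron} holds again.

(ii) Put $Y(t)=\kappa_0^{-1}\big(\eps^{-\alpha_0}q(t)/|\Gamma_0|\big)$. By C3, $\|Y\|_{H^1(0,T)}\le C\eps^{-\alpha_0}$. The function $\eta=J_\eps(1-s/\ell_i,1)\in\mathcal H_\eps$ equals $1$ on the node and satisfies $|\eta|+|\nabla\eta|\le C$.

Replace $W$ by $W+Y\eta$. The integral over $\Gamma_\eps^{(0)}$ in the residual increases by
\[
\eps^{\alpha_0}\kappa_0(Y)\int_{\Gamma^{(0)}_\eps}v\,d\sigma=\eps^2q\,m(v).
\]
By C3, \eqref{a3} and \eqref{L1}, all other terms change by at most $C\eps(|Y|+|\partial_tY|)\|\nabla v\|$. Proposition \ref{res} then gives
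\[
|\R(W+Y\eta;v)|\le C\big(\rho\Lambda+\eps|Y|+\eps|\partial_tY|\big)\|\nabla v\| .
\]
Both $\|Y(0)\eta\|$ and $\|Y\eta\|_*$ are $O(\eps^{1-\alpha_0})$. Integrating \eqref{energy} with $w=W+Y\eta$ proves the claim.
\end{proof}

\subsection{The case $\alpha_0=-1$}
Here the approximation of \cite{KM} is again \eqref{U}, now with $\omega(0,t)=0$ and with $\gamma=\kappa_0'(0)$ in the problem for $N_1$. For any admissible pair, Theorem \ref{neg}(i), \eqref{lead} and Proposition \ref{corr} give $\|u_\eps-U^{(1)}_\eps\|_*\le C\mu$. This is the estimate of \cite[Theorem 6.2]{KM}.

\subsection{The case $-1<\alpha_0<0$}
Here the approximation of \cite{KM} has the form
\[
U_\eps=J_\lambda(\omega,0)+\eps^{-\alpha_0}J_\lambda(w_0,V)+\eps J_\lambda\big(w_1,M_1(x/\eps,t)\big)+\eps^{1-\alpha_0}J_\lambda\big(w_2,M_2(x/\eps,t)\big).
\]
For the smooth data considered there, the pairs $(w_1,M_1)$ and $(w_2,M_2)$ are admissible, and $w_0$ has finite energy with vertex value $V=q/(\kappa_0'(0)|\Gamma_0|)$.\footnote{The formula for $V$ printed in \cite{KM} lacks the weights $A_i(0)$ that the solvability of the inner problem requires. The bound for $J_\lambda(w_0,V)$ below uses only that $V$ is bounded.} The assumption $q\in H^1(0,T)$ says that $\partial_tV$, which enters the residual estimated in \cite{KM}, is square integrable.

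From $|w_0^{(i)}(s,t)-V(t)|\le s^{1/2}\|w_0^{(i)\prime}\|_{I_i}$ and \eqref{D} we get $\|J_\lambda(w_0,V)\|_*\le C\eps$. Theorem \ref{neg}(ii), \eqref{lead} and Proposition \ref{corr} then give
\[
\|u_\eps-U_\eps\|_*\le C\big(\mu+\eps^{1-\alpha_0}\big).
\]
This implies the estimate of \cite[Theorem 6.1]{KM}. Each term of $\mu$ that is absent from the bound there equals $\eps^{1-\alpha_0}$, which that bound contains. Its further term $\eps^{2+\alpha_0}$ turns out to be unnecessary.

\section{Comments}\label{s7}

{\bf 1.} Estimate \eqref{est1} holds for every admissible pair, including $\omega_1=N_1=0$. At this accuracy it justifies the limit problem, but it does not distinguish the correctors of \cite{KM} from any others. Those correctors matter for a finer description, such as the profile of the gradient inside the node. The present method does not give such a description.

\medskip

{\bf 2.} The solution itself has norm $O(\eps)$, so the term $\eps^{3/2}$ is a relative error $\eps^{1/2}$. This is the rate familiar from the linear theory \cite{EP09,Post}. In Proposition \ref{res} it arises only near the node. Apart from the small boundary terms recorded in $\tau$, the errors made along the tubes are $O(\eps^2)$.

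\medskip

{\bf 3.} The number and the directions of the cylinders played no role, so the proofs apply to any star with finitely many tubes. The restriction $\alpha_i\ge1$ was used in Steps 1 and 2 of Proposition \ref{res}, and we make no claim for $\alpha_i<1$.

\end{document}
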